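\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bnu}{\bm\nu}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Knot solitons of the one-dimensional nonlinear Schr\"odinger equation: every knot, and knots that never untie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the focusing nonlinear Schr\"odinger equation determines a moving space curve. Rahul and Murugesh observed that the curve of a breather can form an overhand knot, which is tied and untied by self-intersections. We prove two stronger statements. First, every knot type is carried by a pure multi-soliton, and the least number of solitons needed for a nontrivial knot of bridge number $b$ lies between $b$ and $8b-1$. The upper bound also holds for breathers on any helix. Second, for every $k\ge1$ there is a single breather whose curve never meets itself and carries the $(2,2k+1)$ torus knot for all time.
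\end{abstract}

\section{Introduction}

The one-dimensional nonlinear Schr\"odinger equation (NLSE) governs pulses in optical fibres, waves on deep water and classical spin chains, and it is solvable by inverse scattering \cite{ZS}. It also describes a moving space curve, which models a thin vortex \cite{Has}. Solitons become travelling loops on a straight filament \cite{Has,LSW}, and breathers become loops on a circle or a helix \cite{CGS,Sal}. Since knotted vortices can be made in the laboratory \cite{KI}, it is natural to ask which knots these exact solutions carry, and for how long.

For closed curves, Kida found torus knots that move rigidly \cite{Kida}, and Calini and Ivey found finite-gap cable knots that keep their type for all time \cite{CI}. Closed finite-gap curves are dense \cite{Gri,KK}, so they realize every knot at some instant. In all of these the field is spatially periodic up to a phase, and the knot is not a localized excitation. A localized knot was found by Rahul and Murugesh \cite{RM}. They wrote down the curve of a breather on a helix and observed numerically that it can form an overhand knot. That knot lasts for part of each period, between two passages of the curve through itself. We know of no published result that gives localized solutions with arbitrary knots, or with a knot that persists.

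Here we obtain both. Theorem~\ref{t1} shows that every knot is tied by a multi-soliton, and that the number of solitons required is the bridge number up to a factor of eight. Its corollary puts every knot on the helical backbone of \cite{RM}. Theorem~\ref{t2} shows that on a flatter helix one breather carries a simple or multiple overhand knot forever.

Two ideas in the proof of Theorem~\ref{t1} are borrowed. The passage from total curvature to bridge number is Milnor's \cite{Mil}. Prescribing all crossings with one oscillating height function, by Kronecker's theorem, comes from work on Chebyshev and Fourier knots \cite{KP,SV}.

\section{Solitons and breathers for the NLSE}

The NLSE and the localized induction approximation (LIA) are
\begin{equation}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,\qquad \bR_t=\bR_x\times\bR_{xx}.
\end{equation}
Here $x$ is arc length on $\bR$, and $\bT=\bR_x$ is the tangent. The two equations are related by $\psi=\frac12\kappa\exp(i\int\tau\,dx)$, where $\kappa$ and $\tau$ are the curvature and torsion \cite{Has}.

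An \emph{$N$-soliton} is a reflectionless solution with $N$ eigenvalues in the upper half-plane, counted with multiplicity. Its curve is real analytic, and $\bT$ tends exponentially to the same vector $\be$ at both ends. At a fixed time, $\psi$ is given by the Marchenko equation \cite{ADM} as follows. There is a decaying exponential polynomial $\Omega$ whose translates span an $N$-dimensional space $\mathcal V\subset L^2(0,\infty)$. Put $\omega(y)=\Omega(2x+y)$, and let $H$ be the operator on $L^2(0,\infty)$ with kernel $\omega(y+z)$. Then
\begin{equation}\label{glm}
\psi(x)=-2g(0),\qquad (1+H^*H)g=\bar\omega .
\end{equation}

\begin{lemma}\label{area}
Every $N$-soliton satisfies $\int\kappa\,dx=2\int|\psi|\,dx\le2\pi N$.
\end{lemma}

\begin{proof}
The kernel is symmetric and of rank $N$. It therefore has a Takagi factorization $\omega(y+z)=\sum_{j=1}^N\sigma_j\phi_j(y)\phi_j(z)$, with $\sigma_j>0$ and $\phi_j$ an orthonormal basis of $\mathcal V$. Setting $z=0$ and solving \eqref{glm} gives
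\[
\psi=-2\sum_j\frac{\sigma_j}{1+\sigma_j^2}\,\overline{\phi_j(0)}^{\,2}.
\]
The operator $P=HH^*$ is positive definite on the fixed space $\mathcal V$. Its kernel is $\int_0^\infty\omega(y+s)\bar\omega(s+z)\,ds$, so $P_x$ has kernel $-2\omega(y)\bar\omega(z)$. This is the usual rank-one identity for Hankel operators \cite{MPT}. With $F(p)=\arctan\sqrt p$, it gives
\[
\frac{d}{dx}\operatorname{tr}F(P)=-2\langle\omega,F'(P)\omega\rangle=-\sum_j\frac{\sigma_j}{1+\sigma_j^2}|\phi_j(0)|^2 .
\]
Thus $|\psi|\le-2\frac d{dx}\operatorname{tr}F(P)$. Now integrate, using $0\le\operatorname{tr}F(P)\le N\pi/2$.
\end{proof}

The bound is attained by the $N$-soliton with $\psi(x,0)=N\sech x$.

We build solutions with the classical B\"acklund--Darboux transformation \cite{LSW,CGS,RS}, written in geometric form (compare \cite{PSW}). A complex vector acts on unit vectors by
\[
(\mathbf a+i\mathbf b)\circ\bn=\mathbf a\times\bn+\mathbf b-(\mathbf b\cdot\bn)\bn .
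\]
This is the infinitesimal action of $SO(3,\mathbb C)$ on the sphere by M\"obius maps. Let $\bR$ solve the LIA, and let $\lambda=\xi+i\eta$ with $\eta>0$. The equations
\begin{equation}\label{lax}
\bn_x=(\lambda\bT)\circ\bn,\qquad \bn_t=(\lambda\bT\times\bT_x-\lambda^2\bT)\circ\bn
\end{equation}
are compatible, and for any initial unit vector the curve
\begin{equation}\label{bt}
\tilde\bR=\bR-\frac{2\eta}{|\lambda|^2}\,\bn
\end{equation}
solves the LIA again. The first equation in \eqref{lax} says exactly that $\tilde\bT$ is $\bT$ rotated about $\bn$ through $2\arg\lambda$. Since $|\bn_x|=|\lambda||\bn\times\bT|$, it follows that
\begin{equation}\label{bounds}
|\tilde\bT-\bT|\le\frac{2\eta}{|\lambda|}|\bn\times\bT|,\qquad \tilde\kappa\le\kappa+2\eta|\bn\times\bT| .
\end{equation}

We use two standard properties. Starting from a straight line, $N$ transformations with distinct $\lambda$ give a curve with at most $N$ solitons, whose eigenvalues are simple. Conversely, an $N$-soliton with simple eigenvalues arises from $N$ transformations, in each of which $\bn\to\pm\be$ as $x\to\pm\infty$. All our choices below leave room to keep the $\lambda$ distinct. Starting from a helix instead, the transformations give breathers.

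Suppose now that $\bR$ lies, at $t=0$, in the plane $Z=0$ of coordinates $X,Y,Z$ with basis $\be_1,\be_2,\be_3$. Identify this plane with $\mathbb C$, let $\bnu=i\bT$ be the normal, and write $\bn=(a,h)\in\mathbb C\times\mathbb R$.

\begin{lemma}\label{ripple}
Let $\xi>0$ and $w=\eta h/\xi$. Two transformations, with parameters $\lambda$ and $-\bar\lambda$, produce the planar curve
\begin{equation}\label{dbl}
\tilde\bR=\bR-\frac{4\eta}{|\lambda|^2}\,\frac{a}{1-iw},\qquad \tilde\bT=\Big(\frac{1+iw}{1-iw}\Big)^2\bT .
\end{equation}
In particular $|\tilde\bR-\bR|\le4\eta/\xi^2$ and $|\tilde\bT-\bT|\le4\eta/\xi$ on the whole line.
\end{lemma}

\begin{proof}
The first equation in \eqref{lax} reads
\[
a_x=(\eta-i\xi h)\bT-\eta a\operatorname{Re}(\bar\bT a),\qquad h_x=\xi\operatorname{Im}(\bar\bT a)-\eta h\operatorname{Re}(\bar\bT a).
\]
It gives $\big(a/(1-iw)\big)_x=-i|\lambda|^2h\bT/\big(\xi(1-iw)^2\big)$. So the second formula in \eqref{dbl} is the derivative of the first.

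Put $\alpha=\arg\lambda$, $e^{i\chi}=(1+iw)/(1-iw)$ and $\hat\bn=(ae^{i\chi},-h)$. Then $\tilde\bR=\bR-2\eta|\lambda|^{-2}(\bn+\hat\bn)$. Since $w=h\tan\alpha$, multiplication of quaternions gives
\[
(\cos\alpha-\hat\bn\sin\alpha)(\cos\alpha+\bn\sin\alpha)=\cos\chi+\be_3\sin\chi .
\]
Hence $\tilde\bT$ is the tangent of the curve \eqref{bt} rotated about $\hat\bn$ through $-2\alpha$. This is the equation for $\hat\bn$ on that curve, with parameter $-\bar\lambda$.
\end{proof}

We also need $\bn$ on a planar curve when $\eta=0$ and $\xi$ is large. If $\bn(0)=\bnu\cos\varphi+\be_3\sin\varphi$, then on bounded intervals
\begin{equation}\label{wkb}
\bn=\bnu\cos(\xi x+\varphi)+\be_3\sin(\xi x+\varphi)+O(1/\xi).
\end{equation}
To see this, write $\bn=p\bT+q\bnu+h\be_3$, and let $\kappa$ be signed. Then $p_x=\kappa q=\kappa h_x/\xi$, so $p=O(1/\xi)$ by an integration by parts. Now \eqref{wkb} follows from $(q+ih)_x=i\xi(q+ih)-\kappa p$.

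\section{Knotted Soliton Space Curves}

Call a curve \emph{open} if some linear coordinate has derivative bounded below by a positive constant for all large $|x|$. An embedded open curve, together with the point at infinity, is a tame knot in $S^3$. This is its knot type. The bridge number $b(K)$ is the least number of maxima of a height function on a closed curve of type $K$. Let $s(K)$ be the least $N$ for which the curve of some $N$-soliton is, at some time, embedded and of type $K$.

\begin{theorem}\label{t1}
For every nontrivial knot $K$,
\[
b(K)\le s(K)\le 8\,b(K)-1 .
\]
\end{theorem}

Thus fifteen solitons suffice for each of the infinitely many two-bridge knots, while no fixed number suffices for all knots.

\begin{proof}[Proof of the lower bound]
Let an $N$-soliton curve have type $K$. For almost every unit vector $\bv$, the function $\bv\cdot\bR$ has only nondegenerate critical points, with $k(\bv)$ maxima and as many minima. Closing the curve by a distant arc shows that $b(K)\le k(\bv)+1$. By Crofton's formula, the mean of $2k(\bv)$ over the sphere is $\pi^{-1}\int\kappa\,dx$, which is at most $2N$ by Lemma~\ref{area}. So if $b(K)>N$, then $k(\bv)=N$ almost everywhere.

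A knotted curve is not planar, so $\kappa\tau\ne0$ at some $x_0$. Take an arc about $x_0$ so short that replacing it by its chord preserves the knot type. When $\bv$ is the binormal at $x_0$, we have $\bv\cdot(\bR-\bR(x_0))\sim\kappa\tau(x-x_0)^3/6$. Hence, for a short arc, the increment of $\bv\cdot\bR$ and its derivatives at both ends have the sign of $\tau$. This stays true for nearby $\bv$. For an open set of these, $\bv\cdot\bT(x_0)$ has the opposite sign. The arc then contains a maximum, which the chord removes. Hence $b(K)\le N$, a contradiction.
\end{proof}

For the upper bound we work at $t=0$. We first build a planar multi-soliton with $2b-1$ nearly coincident strands that cross each other many times. One last soliton then lifts it out of the plane. Write $\rho_\bn\bv=2(\bn\cdot\bv)\bn-\bv$ for the half-turn about $\bn$. Let $u_0\approx1.915$ be the positive root of $u=2\tanh u$.

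\begin{lemma}\label{thread}
Let $\bR$ be a planar multi-soliton curve, $I$ a bounded parameter interval, $\ell$ an oriented segment in the plane, and $\delta>0$. With two more solitons we obtain a planar curve that is $\delta$-close to $\bR$ in $C^1(I)$ and that contains, after $I$, an arc $\delta$-close to $\ell$ in $C^1$.
\end{lemma}

\begin{proof}
Apply \eqref{bt} with $\lambda=i\eta$ and with $\bn(0)=\bn_0$ in the plane. The new curve is planar, $|\bn_x|\le\eta$, and $\tilde\bT=\rho_\bn\bT$. Let $Q$ be the rigid motion with linear part $\rho_{\bn_0}$ that takes $\tilde\bR(0)$ to $\bR(0)$. As $\eta\to0$, we have $Q\tilde\bR\to\bR$ in $C^1(I)$, uniformly in $\bn_0$. The asymptotic direction of $Q\tilde\bR$ is $\rho_{\bn_0}\be$, which can be any direction in the plane. So at the cost of one soliton we may choose $\be$ freely.

Apply the same construction again, now with $\bn_0=\bmu(u)$, where $\bmu(u)=(\tanh u+i\sech u)\be$. This vector solves $\bmu'=\be-(\be\cdot\bmu)\bmu$. As $\eta\to0$, $\bT(\sigma/\eta)\to\be$ for $\sigma\ne0$. Gronwall's inequality therefore gives $\bn(\sigma/\eta)\to\bmu(u+\sigma)$, and
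\[
\eta\big[\tilde\bR(\sigma/\eta)-\tilde\bR(0)\big]\to E(u+\sigma)-E(u),\qquad E(u)=u\be-2\bmu(u),
\]
uniformly for bounded $u$ and $\sigma$. The loop $E$ crosses itself transversally at $u=\pm u_0$. So the limit has a nondegenerate zero at $(u,\sigma)=(-u_0,2u_0)$.

Let $P$ be the midpoint of $\ell$. The equation $Q\tilde\bR(\sigma/\eta)=P$ says that the left side above equals $\eta\rho_{\bn_0}(P-\bR(0))$, which tends to zero. By Brouwer degree, it has solutions $(u,\sigma)\to(-u_0,2u_0)$. On a window of fixed length about $x=\sigma/\eta$, the tangent of $Q\tilde\bR$ then tends uniformly to $\rho_{\bmu(-u_0)}\rho_{\bmu(u_0)}\be$. This is $\be$ turned through a fixed angle. In the first step, choose $\be$ so that it is the direction of $\ell$.
\end{proof}

\begin{lemma}\label{lanes}
For all integers $m\ge2$ and $M\ge1$, some planar curve with at most $4(m-1)$ solitons has $m$ successive arcs, called lanes, with these properties.

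(a) Lane $j$ is a graph $Y=f_j(X)$ over $[-m-1,M+m+1]$, with $|f_j|<\frac14$. Along it $X$ increases if $j$ is odd and decreases if $j$ is even.

(b) For $j\ne k$, the difference $f_j-f_k$ oscillates, meaning that it takes both signs in each of the intervals $(0,1),\dots,(M-1,M)$.
\end{lemma}

\begin{proof}
We take all lanes slightly longer than required, so that the conditions are open in $C^1$. Suppose first that a lane lies on the $X$-axis. Apply \eqref{dbl} with $\xi=4\pi$, and with $\bn=\bnu$ at a point $x_0$ of the lane. The lane is displaced by $-4\eta\xi^{-2}\bnu\cos\xi(x-x_0)+O(\eta^2)$, so its graph oscillates for small $\eta$. For fixed $\eta$, the same holds for any lane sufficiently $C^1$-close to the axis, by continuous dependence in \eqref{lax}. Call this operation rippling. By Lemma~\ref{ripple} it moves the whole curve by $O(\eta)$ in $C^1$, with an absolute constant.

Start with the $X$-axis and ripple it to get lane 1. Suppose that lanes $1,\dots,j$ have been made, and that $f_1,\dots,f_j$ and their differences oscillate. Choose $\eta$ so small that these properties survive the errors $O(\eta)$, and then choose $\delta\ll\eta$. Use Lemma~\ref{thread} to add a lane $\delta$-close to the axis, with the required orientation, and ripple it. Then $f_{j+1}$ oscillates. So does $f_i-f_{j+1}$ for $i\le j$, because $f_{j+1}=O(\eta)$.

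The last lane needs no rippling. So we use Lemmas~\ref{ripple} and~\ref{thread} $m-1$ times each.
\end{proof}

\begin{lemma}\label{generic}
With six more solitons, a planar multi-soliton curve can be changed, arbitrarily little in $C^1(\mathbb R)$, into a planar curve with the following property. Its only multiple points are finitely many transversal double points $\bR(x_i)=\bR(x_i')$, and the numbers $x_i,x_i'$ are jointly linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
The curve is open and immersed, so the pairs $x\ne x'$ with $\bR(x)=\bR(x')$ form a compact set. This set is finite. Otherwise analyticity would give $\bR(x)\equiv\bR(c-x)$, or $\bR(x)\equiv\bR(c+x)$ with $c\ne0$, and both are impossible. After a small change in $C^1(\mathbb R)$, all such pairs lie near the old ones.

The family \eqref{dbl} is analytic in $\eta$, and its velocity at $\eta=0$ is $\bV=-4a/\xi^2$. Take $\bn(0)$ as in \eqref{wkb}. Consider a finite sum $\Lambda(\bV)=\sum\mathbf c_j\cdot\bV(y_j)$, with distinct parameters $y_j$. Call it \emph{normal} if the numbers $c_j=\mathbf c_j\cdot\bnu(y_j)$ are not all zero. By \eqref{wkb},
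\[
\Lambda(a)=\operatorname{Re}\Big(e^{i\varphi}\sum c_je^{i\xi y_j}\Big)+O(1/\xi).
\]
For normal $\Lambda$, the sum in brackets has positive mean square in $\xi$. So $\Lambda(\bV)$ is a nonzero analytic function of $(\xi,\varphi)$. One choice of $(\xi,\varphi)$ therefore makes countably many normal sums nonzero at once. We use this in three successive perturbations.

\emph{Tangencies.} At each tangential pair, make $\bnu(x)\cdot(\bV(x)-\bV(x'))\ne0$. The map $(x,x',\eta)\mapsto\tilde\bR(x)-\tilde\bR(x')$ is then a submersion near each of its zeros with $\eta=0$ and $x\ne x'$. By Sard's theorem, all intersections are transversal for almost every small $\eta$.

\emph{Triple points.} If three branches meet, at parameters $y_1,y_2,y_3$, choose a nontrivial relation $\sum c_j\bnu(y_j)=0$. Make $\Lambda=\sum c_j\bnu(y_j)\cdot\bV(y_j)\ne0$. The intersection of the first two branches moves with some velocity $\mathbf U$ at $\eta=0$. If it stayed on the third branch along a sequence $\eta\to0$, we would have $\bnu(y_j)\cdot\mathbf U=\bnu(y_j)\cdot\bV(y_j)$ for all three $j$, and so $\Lambda=0$. Hence all triple points disappear for small $\eta>0$.

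\emph{Independence.} The parameters of a transversal double point are analytic in $\eta$. Their derivatives at $\eta=0$ satisfy
\[
\dot x_i\bT(x_i)-\dot x_i'\bT(x_i')=\bV(x_i')-\bV(x_i).
\]
For $(k,k')\ne(0,0)$, this gives $k\dot x_i+k'\dot x_i'=\mathbf c\cdot(\bV(x_i')-\bV(x_i))$ with $\mathbf c\ne0$. The vector $\mathbf c$ cannot be tangent to both branches. So the derivative of each nontrivial integer combination of the $x_i,x_i'$ is a normal sum, and we make all of these nonzero. Each combination then vanishes for only countably many small $\eta$, and we avoid those values.
\end{proof}

\begin{lemma}\label{lift}
Prescribe over- and under-crossings on a curve obtained in Lemma~\ref{generic}. With one more soliton we obtain an embedded curve that has this knot diagram.
\end{lemma}

\begin{proof}
By Kronecker's theorem there are arbitrarily large $\xi$ for which the numbers $\sin\xi x_i$ and $\sin\xi x_i'$ are as close as we like to prescribed values $\pm1$. Take $+1$ on each lower branch and $-1$ on each upper branch. Fix such a $\xi$, large enough that by \eqref{wkb}, with $\varphi=0$, the function $h$ has these signs when $\eta=0$.

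Apply \eqref{bt} with small $\eta>0$. By \eqref{bt} and \eqref{bounds}, the projection of $\tilde\bR$ tends to $\bR$ in $C^1(\mathbb R)$ as $\eta\to0$. It therefore has the same crossings, at parameters that tend to $x_i,x_i'$. The height is $-2\eta h/|\lambda|^2$, which has the required signs there.
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $b=b(K)$, $m=2b-1$ and $N=4(m-1)+6=8b-2$. By \cite[Theorem~1]{MS}, $K$ is obtained from a pure braid $\beta_K$ on $m$ strands in the following way. The pairs $(1,2),(3,4),\dots$ are capped at the top, the pairs $(2,3),(4,5),\dots$ are capped at the bottom, and the two remaining ends run to infinity. Let $|\beta_K|$ be the length of $\beta_K$ in the Artin generators, and set
\[
L=m^2(4N+2),\qquad M=|\beta_K|+2L .
\]
Take the curve of Lemma~\ref{lanes} and perturb it by Lemma~\ref{generic}, keeping its lanes. It has at most $N$ solitons. By Lemma~\ref{lift}, it remains to find any space curve of type $K$ that projects onto it.

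On lane $j$ choose points $P_j^-$ and $P_j^+$ that are not double points, with $X$ close to $j-m-1$ and $M+j$ respectively. Outside the pieces $P_j^-P_j^+$, the curve consists of arcs $P_1^+P_2^+,P_3^+P_4^+,\dots$, arcs $P_2^-P_3^-,P_4^-P_5^-,\dots$, and tails at $P_1^-$ and $P_m^+$.

Let $X_\theta=X\cos\theta+Y\sin\theta$. Since $|f_j|<\frac14$, the points $P_1^\pm,\dots,P_m^\pm$ are in increasing order of $X_\theta$ for all $|\theta|\le\pi/4$. A braid between these two configurations can thus be read in any of these projections. The number of critical points of $X_\theta$ on the curve, integrated over an interval of $\theta$ of length $\pi$, is the total curvature. By Lemma~\ref{area} we can therefore fix $|\theta|<\pi/4$ with at most $4N$ critical points. Each value of $X_\theta$ is then taken at most $4N+1$ times.

Regard the height $Z$ as a time, and describe the lift as a motion of $m$ points along the planar curve. For $Z\ge1$ the points start at $P_j^+$. The first travels along its arc until it is just short of $P_2^+$, while the others rest. Then the third travels until it is just short of $P_4^+$, and so on. We stop only at points that are not double points, so there are no collisions. The short arcs that remain serve as caps, and above them the last point leaves along the tail.

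In the projection $X_\theta$, a moving point passes each resting point at most $4N+1$ times. We add a half twist under a cap where this is needed to restore the order of the strands, which does not change the knot. The part $Z\ge1$ is then a pure braid $\beta_+$ of length at most $L$, followed by the standard top caps. The same construction for $Z\le-1$ gives a pure braid $\beta_-$ of length at most $L$, with the standard bottom caps.

The pure braid $\beta=\beta_+^{-1}\beta_K\beta_-^{-1}$ has at most $M$ letters. We realize it for $-1\le Z\le1$ by moving point $j$ forward along its lane from $P_j^-$ to $P_j^+$. The $i$th letter from the bottom asks some point $j$ to overtake its neighbour $k$ in the $X$-order, with a prescribed sign of the difference of their $Y$-coordinates. By Lemma~\ref{lanes}(b), $f_j-f_k$ has this sign on a subinterval of $(i-1,i)$. Advance all the points into that subinterval without changing their order, and let $j$ overtake $k$ there. After the last letter, advance the points to the $P_j^+$.

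The whole lift is the closure of $\beta_+\beta\beta_-=\beta_K$, which is $K$. Hence $s(K)\le N+1=8b-1$.
\end{proof}

\begin{corollary}
On any helix of nonzero torsion, including that of \cite{RM}, at most $8b(K)-1$ transformations produce a multi-breather curve that is embedded and of type $K$ at $t=0$.
\end{corollary}

\begin{proof}
Obtain the curve of Theorem~\ref{t1} from a line by transformations in which $\bn\to\pm\be$. Replace the line by a large dilate of the helix, tangent to the line at $x=0$. Its axis has a fixed direction $\mathbf d$, and along the helix $\mathbf d\cdot\bT=\mathbf d\cdot\be>0$. Use the same values of $\lambda$ and $\bn(0)$. As the dilation grows, the resulting curves converge to the soliton curves on bounded intervals.

We claim that for each $\epsilon>0$ there is an $x_1$ with this property. For all large dilations and all $|x|\ge x_1$, the curvature is less than $\epsilon$, and the tangent is within $\epsilon$ of that of the helix. Suppose the claim holds before one of the transformations, and let $0<\epsilon'<1$. Choose $x_1$ so that, for large dilations, $\bn\cdot\bT>1-\epsilon'$ at $x_1$ and $\kappa<\eta\epsilon'$ beyond it. The inequality
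\[
(\bn\cdot\bT)_x\ge\eta\big(1-(\bn\cdot\bT)^2\big)-\kappa
\]
keeps $\bn\cdot\bT>1-\epsilon'$ for $x\ge x_1$. The other end is symmetric. Now \eqref{bounds} gives the claim after the transformation.

So $\mathbf d\cdot\bR$ increases on both tails, for the new curve and for the soliton curve. Outside a sufficiently thick fixed slab perpendicular to $\mathbf d$, each curve consists of two monotone rays. Inside it the curves are $C^1$-close. The new curve is therefore embedded and of type $K$. Finally, undo the dilation.
\end{proof}

\section{Permanently Knotted Breather Space Curves}

We now return to a single breather. The helix with curvature $\kappa_0$ and torsion $\tau_0$, scaled so that $\kappa_0^2+\tau_0^2=1$, is
\[
\bR_0=\kappa_0\br(\Theta)+(\tau_0x+\kappa_0^2t)\be_3,\qquad \br=(\sin\Theta,-\cos\Theta,0),\qquad\Theta=x-\tau_0t .
\]
Let $A_\Theta$ be the rotation through $\Theta$ about $\be_3$. On the helix $\bT\times\bT_x=\be_3-\tau_0\bT$. So the equations \eqref{lax} for $A_\Theta^{-1}\bn$ have the constant generators $\mathbf W$ and $-(\lambda+\tau_0)\mathbf W$, where
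\[
\mathbf W=(\lambda\kappa_0,0,\lambda\tau_0-1)=-f(\sin\vartheta,0,\cos\vartheta),\qquad f=\sqrt{1-2\lambda\tau_0+\lambda^2}.
\]
For small $\lambda$ we take $f$ near $1$ and $\vartheta$ near $0$. Let $G$ be the M\"obius map given by the complex rotation through $\vartheta$ about $\be_2$. It carries the generator $-f\be_3$ to $\mathbf W$. Hence \eqref{lax} is solved by
\begin{equation}\label{br}
\begin{gathered}
\bn=A_\Theta GA_\Theta^{-1}\bmu,\qquad \bmu=(\sech u\cos\varphi,\ \sech u\sin\varphi,\ \tanh u),\\
\varphi+iu=(1-f)\Theta+\lambda ft .
\end{gathered}
\end{equation}
The breather curve is $\bR_1=\bR_0-2\eta|\lambda|^{-2}\bn$. When $\operatorname{Im}f\ne0$ it tends exponentially to a helix at each end. Its field is the general travelling breather \cite{TW}, and is a Galilean transform of the field in \cite{RM}. The Galilean transformation changes the torsion. The backbone in \cite{RM} has $\tau_0/\kappa_0=1/\sqrt2$, whereas we make this ratio small.

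\begin{theorem}\label{t2}
Let $k\ge1$, and choose $c>0$ with $2\pi k<u_0/c<2\pi(k+1)$. Put $\lambda=i\epsilon$ and $\tau_0=c\epsilon$. For every sufficiently small $\epsilon>0$ there is a $C>0$ such that
\[
|\bR_1(x,t)-\bR_1(x',t)|\ge C|x-x'|\qquad\text{for all }x,x',t\in\mathbb R .
\]
At every time the curve is a $(2,2k+1)$ torus knot.
\end{theorem}

The case $k=1$ is the overhand knot. Reflection combined with time reversal gives the other handedness.

\begin{proof}
We show that the curve is a coil on a thin tube around a core of fixed shape, and then identify the core.

\emph{The core.} We have $1-f=\epsilon^2(\frac12+ic)+O(\epsilon^4)$ and $\vartheta=-i\epsilon+O(\epsilon^2)$. So \eqref{br} gives
\[
\bn=\bmu+\epsilon\big(\br-(\br\cdot\bmu)\bmu\big)+O(\epsilon^2).
\]
Fix $t$ and use $u$ as the parameter. After a rotation about the axis and a translation along it, $\varphi=pu$ and
\begin{equation}\label{coil}
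\epsilon\bR_1=\Gamma(u)+\epsilon\rho_{\bmu}\br(\Theta)+\epsilon^2\mathcal E(\bmu,\br,\epsilon),\qquad\Gamma(u)=qu\be_3-2\bmu .
\end{equation}
Here
\[
p=\frac{\operatorname{Re}(1-f)}{\operatorname{Im}(1-f)}\to\frac1{2c},\qquad q=\frac{c\epsilon^2}{\operatorname{Im}(1-f)}\to1\qquad(\epsilon\to0).
\]
The remainder $\mathcal E$ is smooth on $S^2\times S^1\times[0,\epsilon_0]$ and commutes with rotations about $\be_3$. The angle $\Theta$ is an affine function of $u$. Time enters \eqref{coil} only through the additive constant in $\Theta$, and the estimates below do not depend on that constant.

The core $\Gamma$ has distance $2\sech u$ from the axis and height $qu-2\tanh u$. These both agree at two distinct parameters only at $\pm u_q$, where $qu_q=2\tanh u_q$ and $u_q>0$. The azimuths there differ by $\Delta=2pu_q$, which tends to $u_0/c\notin2\pi\mathbb Z$. So $\Gamma$ is injective. Moreover,
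\begin{equation}\label{trans}
\Gamma'=\rho_{\bmu}\be_3+(q-1)\be_3-2p\,\be_3\times\bmu,\qquad\text{so}\qquad\Gamma'\cdot\rho_{\bmu}\be_3\ge\tfrac12
\end{equation}
for small $\epsilon$. The limiting core is thus embedded and asymptotically straight, and $\Gamma'$ converges uniformly as $\epsilon\to0$. Hence $|\Gamma(u)-\Gamma(u')|\ge c_1|u-u'|$, with $c_1>0$ independent of small $\epsilon$.

\emph{The tube.} For horizontal vectors with $|\bv|\le1$, put $\Phi(u,\bv)=\Gamma(u)+\epsilon\rho_{\bmu}\bv$. We claim that
\begin{equation}\label{tube}
|\Phi(u,\bv)-\Phi(u',\bv')|\ge c_2\big(|u-u'|+\epsilon|\bv-\bv'|\big),
\end{equation}
with $c_2>0$ independent of small $\epsilon$. If $|u-u'|\ge4\epsilon/c_1$, the left side is at least $c_1|u-u'|/2$, which is enough. Otherwise the difference equals
\[
(u-u')\Gamma'(u)+\epsilon\rho_{\bmu}(\bv-\bv')+O(\epsilon|u-u'|).
\]
The second term is perpendicular to $\rho_{\bmu}\be_3$. By \eqref{trans}, the bounded vector $\Gamma'$ is uniformly transverse to that plane. This proves \eqref{tube}.

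Now consider, for $0\le s\le1$, the two families of curves
\[
\Phi(u,s\br(\Theta))\qquad\text{and}\qquad\Phi(u,\br(\Theta))+s\epsilon^2\mathcal E .
\]
Together they join $\Gamma$ to $\epsilon\bR_1$. Between two points, $\epsilon^2\mathcal E$ changes by at most $O(\epsilon^2)(|u-u'|+|\br-\br'|)$. So by \eqref{tube}, for small $\epsilon$, points of any one of these curves are at least $\frac12c_2|u-u'|$ apart. This gives the inequality in the theorem.

On all these curves the derivative of the height tends to $q$ as $|u|\to\infty$, uniformly in $s$. Indeed, at $\bmu=\pm\be_3$ the vertical components of $\rho_{\bmu}\br$ and $\mathcal E$ do not depend on $\Theta$. The families therefore form a smooth isotopy of open curves, and $\bR_1$ has the knot type of $\Gamma$ at every time.

\emph{The knot type.} The quotient of $S^3$ by rotations about the axis is a closed disc. In it, $\Gamma\cup\{\infty\}$ projects to two Jordan curves: $J_1$, from $|u|\le u_q$, and $J_2$, from $|u|\ge u_q$. They meet only at the double point, $J_1$ lies inside $J_2$, and both are traversed in the same sense. Choose a homeomorphism onto the disc $|\zeta|\le1$ that makes both curves star-shaped about $0$. It lifts to an identification of $S^3$ with $\{|\zeta|^2+|z|^2=1\}\subset\mathbb C^2$, in which $\arg z$ is the azimuth.

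The knot is now a closed two-strand braid, with $\arg\zeta$ as its time and with strands $z_1,z_2$ over $J_1,J_2$. We have $|z_2|<|z_1|$ except at the beginning and the end, where $z_2/z_1$ equals $e^{i\Delta}$ and $e^{-i\Delta}$ respectively. Write $\Delta=2\pi k+\delta$ with $0<\delta<2\pi$. In
\[
\arg(z_1-z_2)=\arg z_1+\arg(1-z_2/z_1),
\]
the first term increases by $\Delta$. The second stays in $(-\pi/2,\pi/2)$ and goes from $(\delta-\pi)/2$ to $(\pi-\delta)/2$. The total change is $(2k+1)\pi$. The braid thus has $2k+1$ half twists, and its closure is a $(2,2k+1)$ torus knot.
\end{proof}

These results have limits. Theorem~\ref{t1} and its corollary produce the knot at one time, and hence for a short interval, but say nothing about its later fate. We do not claim that the factor eight is optimal. Theorem~\ref{t2} gives no explicit threshold for $\epsilon$, and it makes no assertion of stability, since the helical background is modulationally unstable. Both constructions also bring different parts of the filament close together, where the nonlocal Biot--Savart interaction neglected by the LIA matters. They are therefore exact statements about the NLSE and its space curves, and should not be read as predictions for real vortices. We do not know whether a pure multi-soliton on a straight filament can stay knotted for all time.

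\end{document}
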